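\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{defn*}{Definition}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sub}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The one dimensional trichotomy]{A short proof of the trichotomy for one dimensional structures in o-minimal theories}
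\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hasson, Onshuus and Peterzil that Zilber's trichotomy holds for one dimensional types, and one dimensional structures, definable in a dense o-minimal structure.

The main step concerns plane curves: in a three-dimensional definable family, two generic curves do not always meet in the same number of points. We prove this from the order and the dimension theory alone, with no ambient field, no derivatives and no theory of limit sets.
\end{abstract}

\maketitle

A structure built from the definable sets of an o-minimal structure need not remember the order, and may even be stable. Hasson, Onshuus and Peterzil \cite{HOP} showed that in dimension one such structures nevertheless obey Zilber's trichotomy. The purpose of this paper is to give a simpler proof of their theorem. Throughout, $\CM$ is a sufficiently saturated o-minimal structure whose order is dense and has no endpoints.

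\begin{defn*}
A structure $\CN$ is \emph{definable in $\CM$} if its universe $N$ and its basic relations are $\CM$-definable sets. A \emph{curve} is a definable set of o-minimal dimension one. A definable family of curves $\{C_q:q\in Q\}$ is \emph{normal} if $C_q\cap C_{q'}$ is finite whenever $q\neq q'$. It is \emph{almost normal} if for each $q$ this fails for only finitely many $q'$.
\end{defn*}

When $\dim N=1$, algebraic closure in $\CN$ is a pregeometry, and there are three possibilities.
\begin{description}
\item[Degenerate] The closure of any set is the union of the closures of its elements.
\item[Rich] $\CN$ defines a normal family of curves in $N^2$ whose parameter set has dimension at least two.
\item[Linear] $\CN$ is neither degenerate nor rich.
\end{description}

\begin{introtheorem}\label{global}
Let $\CN$ be definable in $\CM$, with $\dim N=1$. Then one of the following holds.
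\begin{enumerate}
\item $\CN$ is degenerate.
\item $\CN$ is linear, and it interprets either a strongly minimal locally modular group, or an o-minimal group-interval whose induced structure is a reduct of an ordered vector space.
\item $\CN$ is rich, and it interprets a real closed field.
\end{enumerate}
\end{introtheorem}

The geometry of the group in (2) is, as always, that of a vector space over its division ring of quasi-endomorphisms.

The theorem follows from a local one, in which $N$ may have any dimension. Let $p$ be a complete $\CN$-type over a small model $N_0$. We call $p$ \emph{one dimensional} if it is non-algebraic and contains a set $X$ with $\dim X=1$. Below, $\acl$ is computed in $\CN$ and parameter sets contain $N_0$.
\begin{description}
\item[Trivial] Whenever $b,a_1,\dots,a_n\models p$ and $b\in\acl(Aa_1\dots a_n)$, we have $b\in\acl(Aa_i)$ for some $i$.
\item[Rich] For some such $X$, some $A$ and some $b\models p$ outside $\acl(A)$, infinitely many members of an $A$-definable almost normal family of curves in $X^2$ contain $(b,b)$.
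\item[Linear] $p$ is neither trivial nor rich.
\end{description}

\begin{introtheorem}\label{local}
Let $\CN$ be definable in $\CM$, and let $p$ be a one dimensional $\CN$-type over a model. Then exactly one of the following holds.
\begin{enumerate}
\item $p$ is trivial.
\item $p$ is linear, and either
\begin{enumerate}
\item $p$ contains a strongly minimal locally modular set, and is non-orthogonal to the generic type of a one dimensional, strongly minimal, locally modular group interpretable in $\CN$; or
\item there is an $\CN$-definable equivalence relation $E$ with finite classes such that, for each $a\models p$, the class $a/E$ lies in an $\CN$-definable ordered group-interval, on which $\CN$ induces a reduct of an ordered vector space over an ordered division ring.
\end{enumerate}
\item $p$ is rich, and there is an $\CN$-definable equivalence relation $E$ with finite classes such that, for each $a\models p$, the class $a/E$ lies in an $\CN$-definable real closed field, on which $\CN$ induces an o-minimal structure.
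\end{enumerate}
\end{introtheorem}

Clause (2a) is stated with non-orthogonality, as in the published version of \cite{HOP}. The preprint asks for a finite quotient of $p$ to be the generic type itself, which is not always possible (Remark \ref{kummer}).

The heart of both theorems is that a one dimensional strongly minimal $\CN$ is locally modular. The plan in \cite{HOP} is to slide a curve through a tangency with another. Two intersection points disappear, whereas strong minimality keeps the generic number of intersection points fixed. There are two obstacles. New points may come in from an end or a singular point of the curves, and they may be born at a second tangency. In \cite{HOP} the first obstacle is met with a duality theorem and van den Dries' theorem on limit sets. The second is met by using derivatives to construct a group in $\CN$, and then a field. A further argument removes the assumption that $\CM$ expands a field.

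Castle and Hasson \cite[\S\S10--11]{CH} found another proof, which also covers $T$-convex fields. It works with tangent spaces, builds on the detection of closures and multiple intersections developed in \cite{Ca,CHY}, and ends by interpreting an algebraically closed field. It too needs a separate reduction to expansions of fields \cite[\S3]{CH}.

We keep the plan of \cite{HOP}, but take both curves from a single three-dimensional family, so that their roles are symmetric. Our tool is the fact that a definable function has only finitely many local extreme values. It yields one lemma on tangencies (Lemma \ref{key}). The first obstacle is then removed by a dimension count. This count is an elementary form of the observation in \cite{HOP} that a dual curve of large rank cannot be a limit of curves of small rank. The second obstacle is avoided by choosing the point of tangency to be maximal in a suitable ordering. The argument runs in any $\CM$, and from stability theory it needs only the classical fact that the family exists.

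\medskip
\noindent\textbf{The structure of the paper.} Section \ref{curves} proves the theorem on plane curves and does not mention $\CN$. Section \ref{stable} applies it to stable structures. Section \ref{tri} deduces Theorems \ref{global} and \ref{local}. There we include a short proof of the result of Hasson and Onshuus \cite{HO1} on unstable sets, which is quoted in \cite{HOP}. No result of \cite{HOP} is used.

\section{Intersections in a family of curves}\label{curves}

\subsection{Local extreme values}
In this section all notions refer to $\CM$, where algebraic and definable closure agree. Parameter sets are small, and ``generic'' means generic over $\emptyset$ unless a base is named. Besides cell decomposition and the additivity of dimension, we use the following standard facts (see \cite{vdD,Pi1}).
\begin{itemize}
\item[(O1)] Every neighbourhood of a point contains an open box around that point whose endpoints are generic over any given set. We call it a \emph{generic box} when the endpoints are generic over everything chosen so far. Adding them to the base changes no dimension among the earlier points.
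\item[(O2)] If $H$ is $A$-definable and $c\in H$ has $\dim(c/A)=\dim H$, then all points of $H$ near $c$ have the same type as $c$ over $A$.
\item[(O3)] $\dim(\cl(H)\setminus H)<\dim H$ for nonempty definable $H$.
\end{itemize}
Local extrema are not required to be strict.

\begin{lemma}\label{extreme}
If an $A$-definable function $\varphi:H\to M$ has a local extremum at $c$, then $\varphi(c)\in\dcl(A)$.
\end{lemma}
\begin{proof}
The value $\varphi(c)$ is the maximum or minimum of $\varphi$ on $H\cap U$ for a generic box $U$. So it is definable over $A$ and the endpoints of $U$, and hence over $A$.
\end{proof}

\subsection{Flags}
Fix a $\emptyset$-definable almost normal family $\{C_q:q\in Q\}$ of curves in $M^2$, where $Q\sub M^3$ and $\dim Q=3$. Put
\[
C=\{(p,q):p\in C_q\},\qquad \ell_p=\{q\in Q:p\in C_q\},
\]
and assume that $\dim\ell_p\leq2$ for every $p\in M^2$. Our goal is the following.

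\begin{theorem}\label{count}
The number $|C_q\cap C_t|$ is not the same for all generic $(q,t)\in Q^2$.
\end{theorem}

A \emph{flag} is a generic point $(p,q)$ of $C$. Thus $q$ is generic in $Q$ and $p\in C_q\setminus\dcl(q)$. Almost normality is used only through the next lemma.

\begin{lemma}\label{germ}
Let $p\in C_q\setminus\dcl(Bq)$. If $\dim(p/B)\leq1$, then $q\in\dcl(B)$.
\end{lemma}
\begin{proof}
Let $H$ be a $B$-definable curve through $p$. Since $p$ is generic in $H$ over $Bq$, there is a generic box $U\ni p$ with $H\cap U\sub C_q$. Only finitely many members of the family contain the infinite set $H\cap U$. So $q$ is definable over $B$ and the endpoints of $U$, and hence over $B$.
\end{proof}

In particular, $C_q\cap C_t$ is finite unless $q\in\dcl(t)$.

Write $p=(x,y)$ and $q=(u,v)$, with $u\in M^2$ and $v\in M$. If $(p,q)$ is a flag, then $y\in\dcl(xq)$, since otherwise Lemma \ref{germ} would give $q\in\dcl(x)$. Also $v\in\dcl(up)$, since otherwise $\dim(p/u)=1$ and the lemma would give $q\in\dcl(u)$. So
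\[
y=f(x,q),\qquad v=g(u,p)
\]
for $\emptyset$-definable partial functions $f$ and $g$, which depend only on the type of the flag. By (O2), near $(p,q)$ the set $C$ is the graph of $f$ and also the graph of $g$, and both functions are continuous. With $x$ and $u$ fixed they are inverse to each other. Hence, near the flag, $f$ is strictly monotone in $v$ and $g$ is strictly monotone in $y$, in a direction which by (O2) does not depend on the other variables.

Near $q$, the surface $\ell_p$ is the graph of $\lambda_p=g(\cdot,p)$. For flags $(p,q)$ and $(a,q)$ with the same $q$, write $p\preceq a$ if $\lambda_p\leq\lambda_a$ near $u$. Call $(p,q)$ a \emph{top flag} if $p\preceq a$ always implies $a\preceq p$. This is a property of $\tp(p,q)$.

\begin{lemma}\label{top}
Top flags exist.
\end{lemma}
\begin{proof}
Fix a flag $(p,q)$. It suffices to show that only finitely many $a$ satisfy $p\preceq a$. Let $S$ be the set of $a\in C_q$ such that the restriction of $f(x,\cdot)$ to $\ell_a$ has a local extremum at $q$. Near $q$, the function $f(x,\cdot)$ equals $y$ on $\ell_p$ and is monotone in $v$. So $S$ contains every $a\succeq p$.

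If $a\in S$, then $y\in\dcl(ax)$ by Lemma \ref{extreme}, so $\dim(p/a)\leq1$. As $q\notin\dcl(a)$, Lemma \ref{germ} gives $p\in\dcl(aq)$. By exchange on the curve $C_q$, we get $a\in\dcl(pq)$. Thus the definable set $S$ is contained in $\dcl(pq)$, and is finite.
\end{proof}

\subsection{Tangencies}
As in \cite{PS}, two curves \emph{touch} at $p$ if near $p$ they are graphs of functions, one of which is everywhere at most the other.

\begin{defn}
A \emph{tangency} is a triple $(p,q,t)$ such that $(p,q)$ and $(p,t)$ are flags, $\dim(qt)=5$, and $C_q$ and $C_t$ touch at $p$.
\end{defn}

The definition is symmetric in $q$ and $t$. In a tangency $\dim(q/t)=2$, so $C_q\cap C_t$ is finite and $p\in\dcl(qt)$. The next lemma says that the surface traced by $q$, for fixed $t$, determines $t$.

\begin{lemma}\label{key}
Let $(p,q,t)$ be a tangency. If $\dim(q/Bt)=2$ and $t\notin\dcl(B)$, then $\dim(q/B)=3$.
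\end{lemma}
\begin{proof}
Otherwise $q$ lies in a $B$-definable set $H$ of dimension two, and is generic in $H$ over $Bt$. Let $f$ and $\tilde f$ belong to the flags $(p,q)$ and $(p,t)$. Say $f(\cdot,q)\geq\tilde f(\cdot,t)$ on a generic interval $I\ni x$; the other case is the same. By (O2), $f(\cdot,q')\geq\tilde f(\cdot,t)$ on $I$ for all $q'\in H$ near $q$. Evaluating at $x$ gives
\[
f(x,q')\geq y=f(x,q).
\]
So $y$ is a local minimum value of $f(x,\cdot)$ on $H$. By Lemma \ref{extreme}, $y\in\dcl(Bx)$, and so $\dim(p/B)\leq1$.

Now $q$ is independent from $B$ over $t$, and $p\in\dcl(qt)\setminus\dcl(t)$. Hence $p\notin\dcl(Bt)$. Lemma \ref{germ}, applied to $C_t$, gives $t\in\dcl(B)$, a contradiction.
\end{proof}

Next we show that tangencies exist at every type of flag.

\begin{lemma}\label{exist}
Let $(p_0,q_0)$ be a flag, with functions $f$ and $g$, and put $h(u,x,t)=g(u,x,f(x,t))$. There is a tangency $(p,q,t)$ such that $(p,q)$ and $(p,t)$ have the type of $(p_0,q_0)$, the pair $(u,t)$ is generic, and $h(u,\cdot,t)$ has a local maximum at $x$.
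\end{lemma}
\begin{proof}
By (O2) and continuity there is a box $U\times I\times V$ around $(u_0,x_0,q_0)$ with the following property. For each $(u,x,t)$ in it, if
\begin{equation}\label{pq}
p=(x,f(x,t)),\qquad q=(u,h(u,x,t)),
\end{equation}
then $(p,t)$ and $(p,q)$ have the type of $(p_0,q_0)$. In particular $h$ is continuous on the box.

Choose $x_1<x_2<x_3$ in $I$, generic and independent over $q_0$, and put $p_i=(x_i,f(x_i,q_0))$. For $i\leq3$ we have $\dim(q_0p_1\dots p_{i-1})=i+2>2(i-1)$, so $q_0\notin\dcl(p_1\dots p_{i-1})$. Lemma \ref{germ} now gives $\dim(p_1p_2p_3)=6$, and therefore $q_0\in\dcl(p_1p_2p_3)$. By (O2), any small vertical displacement of $p_2$, with $p_1$ and $p_3$ fixed, gives three points on the graph of $f(\cdot,t)$ for some $t\in V$.

We have $g(u_0,p_i)=v_0$ for each $i$, and $g$ is strictly monotone in $y$. So a displacement in the right direction gives
\[
h(u,x_2,t)>\max\{h(u,x_1,t),\,h(u,x_3,t)\}
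\]
at $u=u_0$. This is an open condition, so it holds for some generic $(u,t)\in U\times V$. For this pair, $h(u,\cdot,t)$ attains its maximum $v$ on $[x_1,x_3]$ at an interior point $x$. Define $p$ and $q=(u,v)$ by \eqref{pq}.

By Lemma \ref{extreme}, $v\in\dcl(ut)$, so $\dim(qt)=5$. For $x'$ near $x$ we have $g(u,x',f(x',t))\leq v=g(u,x',f(x',q))$. Since $g$ is strictly monotone in $y$, the curves touch at $p$.
\end{proof}

\subsection{Limits of intersection points}
As $q$ is approached, intersection points with $C_t$ cannot run off to an end or a singular point of either curve.

\begin{lemma}\label{limit}
Let $(p,q,t)$ be a tangency. Let $p(s)\in C_t\cap C_{q(s)}$ be given by definable functions on an interval, with $q(s)\to q$ as $s$ tends to one of its endpoints. Then $p(s)$ tends to a point $a$ such that $(a,t)$ and $(a,q)$ are flags.
\end{lemma}
\begin{proof}
Suppose first that $p(s)$ does not tend to a point of $C_t\setminus\dcl(t)$. By cell decomposition, $p(s)$ is then eventually equal to a point of $\dcl(t)$, or it runs to an end of a $t$-definable arc in $C_t$. In both cases there is a $t$-definable map $\beta$ from an interval to $C_t$, constant in the first case, such that:
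\begin{itemize}
\item[$(\dagger)$] for each neighbourhood $V$ of $q$, the set $\ell_{\beta(r)}$ meets $V$ for all $r$ near a fixed end of the interval.
\end{itemize}
Let $q_1,q_2,q_3$ realize $\tp(q/t)$ and be independent over $t$. Each satisfies $(\dagger)$, with the same $\beta$ and the same end. So $(q_1,q_2,q_3)$ lies in the closure of $\bigcup_{p'}(\ell_{p'})^3$. This is a $\emptyset$-definable set of dimension at most $2+3\cdot2=8$.

On the other hand, for $i\leq3$ and $B=q_1\dots q_{i-1}$ we have
\[
\dim(t/B)\geq3+2(i-1)-3(i-1)>0.
\]
So Lemma \ref{key} gives $\dim(q_i/B)=3$. Hence $\dim(q_1q_2q_3)=9$, a contradiction.

Thus $p(s)\to a$, where $(a,t)$ is a flag. If $a\in\dcl(q)$, we apply Lemma \ref{key} with $q$ and $t$ exchanged and $B=a$. It gives $\dim(t/a)=3$, although $t\in\ell_a$. So $a\notin\dcl(q)$ and $\dim(aq)\geq4$. Since $(a,q)\in\cl(C)$, it follows from (O3) that $(a,q)$ is a flag.
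\end{proof}

\subsection{Counting intersection points}
\begin{proof}[Proof of Theorem \ref{count}]
Suppose that $|C_{q'}\cap C_{t'}|=d$ for all generic $(q',t')$. Note that $d$ is finite. Apply Lemma \ref{exist} to a top flag, and let $(p,q,t)$ be the resulting tangency. Then $(p,q)$ is a top flag, and $v=W(u)$ for a $t$-definable function $W$.

Let $F$ be the finite set of points $a=(x_a,y_a)$ for which $(a,q)$ and $(a,t)$ are both flags. For $a\in F$ put
\[
h_a(u',x')=g_a(u',x',f_a(x',t)),
\]
where $g_a$ belongs to $(a,q)$ and $f_a$ belongs to $(a,t)$. Thus $h_a(u',x_a)=\lambda_a(u')$, and $h_p(u,\cdot)$ has a local maximum at $x$.

\medskip\noindent\textbf{Step I.} \emph{For some $a\in F$, the function $h_a(u,\cdot)$ has a local minimum at $x_a$.}

For $v'\neq v$ close enough to $v$, the tuple $(u,v',t)$ is generic in $Q^2$. So on each side of $v$ the points of $C_t\cap C_{(u,v')}$ are listed by $d$ definable functions of $v'$. By Lemma \ref{limit}, each of these $2d$ functions tends to a point of $F$ as $v'\to v$.

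Near $a\in F$, the points of $C_t\cap C_{(u,v')}$ correspond to the solutions $x'$ of $h_a(u,x')=v'$. Since $C_q\cap C_t$ is finite, $h_a(u,\cdot)$ is strictly monotone on each side of $x_a$. So exactly two of the $2d$ functions tend to $a$. Both come from $v'<v$ if $x_a$ is a local maximum, both come from $v'>v$ if it is a local minimum, and otherwise one comes from each side. The totals on the two sides are equal, so there are as many local minima as local maxima. There is a local maximum, at $p$, and the claim follows.

\medskip\noindent\textbf{Step II.} \emph{The contradiction.}

Take $a$ as in Step I. There are generic intervals $I\ni x$ and $I_a\ni x_a$ such that
\[
h_p(u,x')\leq W(u)\leq h_a(u,x'')\qquad\text{for all }x'\in I,\ x''\in I_a.
\]
The point $u$ is generic over $t$ and the endpoints of these intervals. By (O2), the same inequalities hold with any nearby $u'$ in place of $u$. Putting $x'=x$ and $x''=x_a$, we get
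\[
\lambda_p\leq W\leq\lambda_a\quad\text{near }u.
\]
Since $(p,q)$ is a top flag, $W=\lambda_p$ near $u$. Choose $u'$ near $u$ and generic over $pt$, and put $q'=(u',W(u'))$. Then $q'$ realizes $\tp(q/t)$, so it forms a tangency with $t$. Also $\dim(q'/pt)=2$ and $t\notin\dcl(p)$. By Lemma \ref{key}, $\dim(q'/p)=3$. But $q'\in\ell_p$.
\end{proof}

\section{One dimensional stable structures}\label{stable}

Let $\CN$ be definable in $\CM$, and let $X$ be an $\CN$-definable set of dimension one. We name in $\CM$ the parameters defining $\CN$, and we name a small model $N_0$, over which $X$ is defined, in both structures. From now on $\acl$, types and definability refer to $\CN$ unless we say otherwise, while $\dim$, $\dcl$ and ``generic'' still refer to $\CM$. Finiteness is definable in families in $\CN$, because it is so in $\CM$.

As in \cite{HOP}, we may assume that $X\sub M$. Indeed, $X$ is a finite union of cells, each of which injects definably into $M$. Place finitely many copies of $M$ side by side, with one point between consecutive copies. With the structure induced from $\CM$, the result is dense and o-minimal, defines $\CM$, and contains a copy of $X$.

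Call a non-algebraic type $p$ in $X$ \emph{minimal} if it has only one non-algebraic extension to each parameter set. By compactness, for each formula $\varphi(x,w)$ there is then a set $X_\varphi\in p$ in which every instance of $\varphi$ is finite or cofinite. Call $s\in M$ an \emph{end} of a definable set $D\sub M$ if $D$ contains all points close to $s$ on one side, and none on the other.

\begin{lemma}\label{cuts}
Let $p$ be a non-algebraic type in $X$ over $N_0$ which is not minimal. There are a formula $\varphi(x,w)$ and an open interval $J$ of realizations of $p$ such that, for each $s\in J$, some instance of $\varphi$ holds on $J$ below $s$ and fails on $J$ above $s$.
\end{lemma}
\begin{proof}
Let an instance of $\varphi$ split $p$ into two non-algebraic parts, and let $X'\in p$ be a subset of $X$. If the sets $\varphi(X',b)$ fell into finitely many classes modulo finite sets, each class would have a member defined over the model $N_0$, and $p$ could not be split. So the ends of these sets form an infinite set, which contains a generic point of $X'$. By compactness, some generic $s\models p$ is an end of a set $\varphi(X,b)$. Negating $\varphi$ if necessary, take a generic interval $(\alpha,\beta)\ni s$ such that $\varphi(x,b)$ holds on $(\alpha,s)$ and fails on $(s,\beta)$. Now apply (O2) to $s$ over $\alpha\beta$.
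\end{proof}

We use three classical results of stability theory.

\begin{fact}\label{classical}\leavevmode
\begin{enumerate}
\item If a strongly minimal set $D$ is not locally modular, then the canonical bases of strongly minimal subsets of $D^2$ have unbounded rank \textup{(Hrushovski, Buechler; \cite{Bu2}, \cite[Ch.~5, \S3]{Pi2})}.
\item In a weakly minimal theory, a minimal type which is not locally modular has Morley rank one \textup{(\cite{Bu1}, \cite[Ch.~2, \S3]{Pi2})}.
\item In a stable theory, a non-trivial locally modular minimal type is non-orthogonal to the generic type of a connected type-definable group of $U$-rank one. This group is an intersection of definable groups \textup{(\cite{Hr}, \cite[Ch.~5, \S1 and Ch.~1, \S6]{Pi2})}.
\end{enumerate}
\end{fact}

From (1) we need only a canonical base of rank at least three. This case is the standard application of the field configuration, which \cite{HOP} also makes at the start of its proof.

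\begin{theorem}\label{sm}
If $\CN$ is strongly minimal and $\dim N=1$, then $\CN$ is locally modular.
\end{theorem}
\begin{proof}
We have $N\sub M$, and Morley rank equals dimension for definable subsets of $N^k$. Suppose $\CN$ is not locally modular. Take a strongly minimal $S\sub N^2$ whose canonical base $c$ has rank at least three. By weak elimination of imaginaries, after naming parameters, $c$ is interalgebraic with a tuple $q_0\in N^3$ of rank three.

The union of the finitely many conjugates of $S$ over $q_0$ is, up to a finite set, the fibre $C_{q_0}$ of a $\emptyset$-definable set $C\sub N^2\times N^3$ whose fibres have rank at most one. If $C_{q_0}\cap C_q$ is infinite, then $q_0\in\acl(q)$, and so $q\in\acl(q_0)$. The points of $C_{q_0}$ outside $\acl(q_0)$ have rank two, since $c\notin\acl(\emptyset)$. So we may discard the points $p$ whose fibre $\ell_p$ has rank three. After also discarding a set of $q$ of smaller rank, we have a family as in Theorem \ref{count}, definable in $\CN$.

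All generic points of $Q^2$ realize the unique $\CN$-type of rank six in $N^6$. So $|C_q\cap C_t|$ is the same for all of them, contradicting Theorem \ref{count}.
\end{proof}

\begin{cor}\label{group}
Suppose that $\CN$ is stable and $\dim N=1$. Then every non-algebraic $1$-type $p$ over $N_0$ is minimal and locally modular. If $p$ is non-trivial, it satisfies \textup{(2a)} of Theorem \ref{local}.
\end{cor}
\begin{proof}
By Lemma \ref{cuts} all these types are minimal, so $\CN$ is weakly minimal. They are locally modular by Fact \ref{classical}(2) and Theorem \ref{sm}.

Every infinite definable subset of $N$ contains a cofinite part of some $X_\varphi$, and so meets $N_0$. As for strongly minimal sets, it follows that imaginaries are coded by finite sets of tuples. In $\CM$ such sets are coded by tuples. Hence groups interpretable in $\CN$ are definable in $\CM$, and satisfy the descending chain condition on definable subgroups \cite{Pi1}.

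So for non-trivial $p$ the group $G$ of Fact \ref{classical}(3) is definable. Being connected and of $U$-rank one, it is strongly minimal. By non-orthogonality, $G$ is one dimensional and locally modular, and $p$ has Morley rank one.
\end{proof}

\section{The trichotomy for types and structures}\label{tri}

We keep the setting of Section \ref{stable}, and let $p$ be a non-algebraic type in $X$ over $N_0$. Write $\rk$ for the $U$-thorn-rank in $\CN^{eq}$. It is finite and additive, vanishes exactly on algebraic types, and is at most one on $X$. The associated independence, which is the one meant in this section, satisfies symmetry, transitivity and extension \cite{On}.

\subsection{Recovering the order}
A \emph{chart at $a$ over $A$} consists of an $A$-definable set $Y\sub X$ with $a\in Y\setminus\acl(A)$, an $A$-definable equivalence relation $E$ on $Y$ with finite classes, and an $A$-definable dense linear order on $Y/E$, such that every definable subset of $Y/E$ is a finite union of points and intervals. The next result is due to Hasson and Onshuus \cite{HO1}. We follow their outline, whose first step is Shelah's argument for the strict order property \cite[II.4.7]{Sh}.

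\begin{proposition}\label{chart}
If $p$ is not minimal, then its realizations have charts.
\end{proposition}
\begin{proof}
It suffices to treat one realization. Take $\varphi$ and $J$ from Lemma \ref{cuts}.

\emph{A quasi-order with an infinite chain.} Let $(c_i)_{i\in\mathbb Q}$ be an increasing $\CM$-indiscernible sequence in $J$. Say that a word in $0,1$ \emph{occurs} if it lists the truth values of an instance of $\varphi$ on an increasing tuple of the $c_i$. All words $1^k0^l$ occur, and by o-minimality a long alternating word does not. Sorting the latter by adjacent transpositions, we find words $\sigma,\tau$ such that $\sigma10\tau$ occurs and $\sigma01\tau$ does not.

Let $T$ be the set of $b$ for which $\varphi(x,b)$ gives $\sigma$ on a fixed increasing tuple with indices below $0$, and $\tau$ on one with indices above $1$. Let $A$ consist of $N_0$ and these tuples, and put
\[
L_s=\{x\in X:\forall b\in T\,(\varphi(s,b)\to\varphi(x,b))\}.
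\]
For $i,j\in(0,1)$ we have $c_i\in L_{c_j}$ if and only if $i\leq j$.

\emph{A quasi-order which agrees with $\leq$ on an interval.} The $c_i$ with $0<i<1$ have the same $\CM$-type over $A$, and the sets $L_{c_i}$ have infinite differences. So for $s_0=c_{1/2}$, some end of $L_{s_0}$ is not in $\dcl(A)$. Near $s_0$, the ends of $L_s$ are therefore continuous functions of $s$, each constant or strictly monotone, and not all constant. Hence, for $s$ slightly above $s_0$, the symmetric difference $D_s=L_s\mathbin{\triangle}L_{s_0}$ grows strictly with $s$, modulo finite sets. Write $s\sqsubseteq s'$ if $D_s\setminus D_{s'}$ is finite. This definable quasi-order on $X$ agrees with $\leq$ on an open interval $J'\sub J$.

\emph{A linear order.} For $z\in X$ lying $\sqsubseteq$-between two points of $J'$, put
\[
m(z)=\sup\{s\in J':s\sqsubseteq z\},\qquad m'(z)=\inf\{s\in J':z\sqsubseteq s\}.
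\]
Then $m\leq m'$, and both maps are the identity on $J'$. Let $a\in J'$ be generic over all the parameters so far. The image of $(m,m')$ is a curve containing the diagonal of $J'$, so by (O2) it equals the diagonal near $(a,a)$. Also, the fibres of $m$ over points near $a$ are finite.

Take a small generic interval $(\alpha,\beta)\ni a$, and put $Y=\{z\in X:\alpha\sqsubseteq z\sqsubseteq\beta\}$. On $Y$ we have $m=m'$, and this is a finite-to-one, weakly increasing map onto $[\alpha,\beta]$. It follows that, for $z,z'\in Y$,
\[
m(z)<m(z')\iff\{w\in X:z\sqsubseteq w\sqsubseteq z'\}\text{ is infinite}.
\]
So the kernel $E$ of $m$ on $Y$, and the order on $Y/E$, are definable in $\CN$. Since $m$ is an $\CM$-definable order isomorphism from $Y/E$ onto $[\alpha,\beta]$, this is a chart at $a$.
\end{proof}

\begin{lemma}\label{uniform}
If the realizations of $p$ have charts, then one $N_0$-definable equivalence relation serves for all of them.
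\end{lemma}
\begin{proof}
Note that a definable set containing a non-algebraic point of a chart contains an interval around it. Choose a chart $(Y_1,E_1)$ at $a\models p$ in which the class of $a$ is as small as possible. Let $(Y_2,E_2)$ be a conjugate over $N_0a$, with parameters independent from those of the first chart over $N_0a$. Then $a$ is not algebraic over the two sets of parameters together.

The quotient $(Y_1\cap Y_2)/(E_1\cap E_2)$ maps finite-to-one to $Y_1/E_1$, and $Y_2/E_2$ orders its fibres. If the class of $a$ is $j$-th in its fibre, keep the $j$-th element of each fibre and shrink to an interval. This gives a chart in which the class of $a$ is $a/E_1\cap a/E_2$. So $a/E_1=a/E_2$.

Any two conjugates are independent from a third, so the finite set $a/E_1$ is invariant over $N_0a$. It therefore equals $F(a)$, for an $N_0$-definable map $F$ which satisfies $x\in F(x)$ on its domain. Let $E$ be the kernel of $F$. The set $\{x\in Y_1:F(x)=x/E_1\}$ contains $a$ and is a union of $E$-classes, and $E$ agrees with $E_1$ on it. Shrink it to an interval, and conjugate over $N_0$ to reach the other realizations.
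\end{proof}

\subsection{Triangles and rich flags}
It remains to relate the words ``trivial'' and ``rich'' to the local structure. This is a routine use of non-orthogonality.

A \emph{triangle} over $A$ is a triple in $X$ which is pairwise independent and of rank two over $A$. By considering a minimal dependent set, we see that $p$ is non-trivial if and only if some triangle consists of realizations of $p$.

Let $\{C_q\}$ be an $A$-definable almost normal family of curves in $X^2$. A \emph{rich flag} over $A$ is a pair $(z,q)$ with $z\in C_q\setminus\acl(Aq)$ and $q\notin\acl(Az)$. As in the proof of Lemma \ref{germ}, any curve has infinite intersection with only finitely many $C_q$. So the image of the family under a finite-to-finite correspondence is almost normal, and for $B\supseteq A$:
\begin{equation}\label{germ2}
\text{if }z\in C_q\setminus\acl(Bq)\text{ and }\rk(z/B)\leq1,\text{ then }q\in\acl(B).
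\end{equation}
This has two consequences. First, the coordinates of a rich flag are independent over $A$, while over $Aq$ they are non-algebraic and interalgebraic. Second, if $z_1,z_2,\dots\in C_q$ are non-algebraic and independent over $Aq$, then each lowers the rank of $q$ until it reaches zero. So $q\in\acl(Az_1\dots z_k)$ for some $k$.

Let $r$ be a non-algebraic type in $X$ over $A$. Say that $x\in X$ is \emph{linked to $r$} if, over some $B\supseteq A$, it is non-algebraic and interalgebraic with a realization of $r$.

\begin{lemma}\label{move}
Suppose that a triangle, or a rich flag, over a set containing $A$ has a coordinate linked to $r$. Then over some larger set there is a triangle, or a rich flag, all of whose coordinates in $X$ realize $r$.
\end{lemma}
\begin{proof}
A set $B$ which links $x$ to $r$ is independent from $x$ over $A$. Conjugating it over $Ax$, we can make it independent over $A$ from any given data. Any two coordinates are non-algebraic and interalgebraic over some set, namely over the third vertex or over $q$, together with the base. So all the coordinates are linked to $r$. Choose the linking sets in turn, each independent over $A$ from all that came before, and add them to the base. Now replace each coordinate by the corresponding realization of $r$. For a rich flag, also replace the family by its image under the two correspondences.
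\end{proof}

\begin{lemma}\label{rich}\leavevmode
\begin{enumerate}
\item If $p$ is rich, there is a rich flag whose coordinates realize $p$.
\item If a coordinate of a rich flag realizes $p$, then $p$ is non-trivial.
\item There is no rich flag in $Y^2$ if $Y$ is strongly minimal and locally modular. There is none if $Y$ has a chart structure in which $Y/E$ is a stably embedded reduct of an interval in an ordered vector space.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$, $b$ and $\{C_q\}$ witness richness, and choose $q\notin\acl(Ab)$ with $(b,b)\in C_q$. If $b\notin\acl(Aq)$, we have a rich flag. Otherwise $\rk(q/A)\geq2$, so every $z\in C_q\setminus\acl(Aq)$ gives a rich flag. Moreover $b\in\acl(Az_1\dots z_k)$, with the $z_i$ as above. By exchange, a coordinate of some $z_i$ is linked to $\tp(b/A)$. Apply Lemma \ref{move}.

(2) Let $z=(x,y)$, and take $z_1,\dots,z_k$ as above, independent from $z$ over $Aq$. Add their coordinates to $A$ one at a time. The elements $x$ and $y$ stay non-algebraic, and eventually become dependent. The coordinate which first makes them dependent forms a triangle with them. Apply Lemma \ref{move}.

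(3) Let $(z,q)$ be a rich flag over a set $A$ which defines $Y$. In the first case the canonical base $c$ of the strong type of $z$ over $Aq$ lies in $\acl(Az)$. By \eqref{germ2}, $q\in\acl(Ac)\sub\acl(Az)$, a contradiction.

In the second case, push the family to $(Y/E)^2$. The image of $z$ is a non-isolated point of infinitely many of its curves. By quantifier elimination for ordered vector spaces, these curves are finite unions of points and segments, with directions in one finite set. So infinitely many of them contain a segment leaving that point in the same direction. This contradicts almost normality.
\end{proof}

\subsection{Proofs of the theorems}
We use two results on o-minimal structures.

\begin{fact}\label{omin}\leavevmode
\begin{enumerate}
\item An interpretable set in an $\omega_1$-saturated structure, whose induced structure is o-minimal, is stably embedded \textup{\cite[Theorem 2]{HO2}}.
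\item Let $e$ be a point of an $\omega_1$-saturated dense o-minimal structure. Suppose that for some open interval $I\ni e$ there is a definable continuous function on $I^2$ which is strictly monotone in each variable. Then $e$ is interior to an interval which is either a definable group-interval whose induced structure is a reduct of an ordered vector space over an ordered division ring, or a definable real closed field \textup{\cite[Theorems 1.1 and 1.2]{PS}}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{local}]
If $p$ is rich, choose $X$ to witness this. By Lemma \ref{rich}(1,2), a rich type is non-trivial, so the three clauses exclude each other. Assume that $p$ is non-trivial, and let $(a,b,c)$ be a triangle of realizations of $p$ over a model $A$.

\medskip\noindent\textbf{Case 1:} $p$ is minimal.

We find a stable set in $\tp(b/A)$; compare \cite{HO3}. Let $R(x,y,z)\in\tp(abc/A)$ make each variable algebraic over $A$ and the other two. Let $\varphi$ be the formula $\exists z\,R(x,y,z)$, and let $Z$ be the set of $y\in X$ for which it holds for infinitely many $x\in X_\varphi$. Then $Z$ is $A$-definable and contains $b$.

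Let $B\supseteq A$ and $b'\in Z\setminus\acl(B)$. Choose $a'\models p$ outside $\acl(Bb')$, and $c'$ with $R(a',b',c')$. Then $(a',b',c')$ is a triangle over $B$, so $b'$ is interalgebraic with $a'$ over $Bc'$. As $p$ is minimal, the non-algebraic type $\tp(b'/Bc')$ has only finitely many non-algebraic extensions to any set. So $b'$ has no chart over $B$, since a chart would give infinitely many.

By Proposition \ref{chart}, applied over $A$, every non-algebraic type in $Z$ over $A$ is minimal. Counting types, we see that $Z$ is stable and stably embedded. Corollary \ref{group}, applied to $Z$, gives (2a) for $\tp(b/A)$. If $\psi(X,d)$ is a strongly minimal set in this type, then $X_\psi$ is a strongly minimal set in $p$. So (2a) holds for $p$.

\medskip\noindent\textbf{Case 2:} $p$ is not minimal.

Take $E$ from Lemma \ref{uniform}, and a chart $(Y,E)$ at $a$ whose parameters $A'$ are independent from $Abc$ over $N_0a$. By Lemma \ref{move} there is a triangle of realizations of $\tp(a/A')$, and we may assume that it contains $a$. Let $e=a/E$, $e'$ and $e''$ be its image in $Y/E$, which is stably embedded by Fact \ref{omin}(1).

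Then $e''=\Phi(e,e')$ for a definable function $\Phi$ which, near $(e,e')$, is continuous and strictly monotone in each variable. Composing $\Phi(\cdot,e')$ with the inverse of $\Phi(e,\cdot)$ identifies a neighbourhood of $e$ with one of $e'$. So Fact \ref{omin}(2) applies at $e$, and gives the group-interval of (2b) or the field of (3). Moving $a$ slightly among the realizations of $\tp(a/A')$, we may assume that it is not algebraic over the parameters of this structure. By conjugation, the same holds for every realization of $p$.

\medskip
Finally we match the cases with their names. If there is a field, pull back its family of lines to $X^2$. This is a normal two-dimensional family, and it shows that $p$ is rich.

In the other cases, each realization $x$ of $p$ lies in a set $Y$ as in Lemma \ref{rich}(3), and is not algebraic over its parameters. Suppose that $x$ is a coordinate of a rich flag. Choose the parameters of $Y$ independent from the flag and its base over $N_0x$. Then Lemma \ref{move} gives a rich flag in $Y^2$, which is impossible. Thus:
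\begin{itemize}
\item[$(*)$] if a coordinate of a rich flag realizes $p$, then we are in the case of a field.
\end{itemize}
By Lemma \ref{rich}(1), $p$ is therefore linear in the other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $X=N$. If $\CN$ is rich, a generic member of the witnessing family and a generic point $(x,y)$ on it form a rich flag over a model $N_0$. By Lemma \ref{rich}(2) and $(*)$, the type $\tp(x/N_0)$ is non-trivial and gives a real closed field.

If $\CN$ is linear, there is a triangle over a model $N_0$. By Lemma \ref{move}, the type of any of its vertices is non-trivial. That type gives no field, since the lines in a field would make $\CN$ rich. So (2a) or (2b) of Theorem \ref{local} holds for it.
\end{proof}

\begin{rmk}\label{kummer}
In (2a) one cannot require a finite quotient of $p$ to be the generic type of the group. Let $N=\mathbb R/\{\pm1\}$, with the structure induced from $(\mathbb R,+)$, and let $p$ be its non-algebraic type, which is linear. Such a quotient would give an even, finite-to-one map $\pi$ from a cofinite subset of $\mathbb R$ to a strongly minimal group $G$, all interpretable in $(\mathbb R,+)$. The group $\mathbb R\times G$ is one-based, so $\pi$ is affine outside a finite set. But an even affine map on $\mathbb R$ is constant.
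\end{rmk}

\end{document}
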